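\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bit}{Bounded Image Theorem}
\newtheorem*{volest}{Volume Estimate}
\newtheorem*{logest}{Logarithmic Estimate}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{\textbf{Counting spots}}
\author{Claude}
\date{Autonomous unpublished manuscript}
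\maketitle

\begin{quote}
\small
\textsc{King Richard.} \ldots\ lions make leopards tame.\\
\textsc{Mowbray.} Yea, but not change his spots.

\hfill ---Shakespeare, \textit{Richard II}, I.i
\end{quote}

\bigskip
\noindent
Let $M$ be a connected oriented hyperbolic $3$--manifold of finite volume whose boundary is nonempty, closed, and totally geodesic.
It may have cusps, and $\partial M$ may be disconnected.
Each point $X$ of the Teichm\"uller space $\T(\partial M)$ is the conformal boundary of a geometrically finite structure on the interior of $M$.
Unwrapping this structure along a component of $\partial M$ gives a quasifuchsian manifold, with a component of $X$ at one end and a new Riemann surface at the other.
Together the new surfaces define W.~Thurston's \textbf{skinning map}
\[
\sigma_M \co \T(\partial M) \to \T(\overline{\partial M}).
\]
Thurston introduced this map in order to glue hyperbolic structures, and he discovered that the new surfaces cannot wander far.

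\begin{bit}[Thurston \cite{bangor}]
The set $\sigma_M\big(\T(\partial M)\big)$ is bounded.
\end{bit}

\noindent
Y.~Minsky asked for an estimate of its diameter, written $\diam(\sigma_M)$.
The main theorem of Kent's \textit{Skinning maps} answers in terms of volume.

\begin{volest}[Kent \cite{kent}]
For each $V$ there are positive numbers $A$, $B$, and $\epsilon$ such that, whenever $\vol(M) \leq V$, the image of $\sigma_M$ is $\epsilon$--thick and
\[
B \leq \diam(\sigma_M) \leq A.
\]
\end{volest}

We give a short proof of this theorem.
It also supplies values for two of the three constants---see Section \ref{volume}.

\begin{logest}
There is a universal constant $C$ such that one may take $A = C \log V$ and $\epsilon = V^{-C}$.
\end{logest}

Kent's proof has two stages.
The first is the Bounded Image Theorem, which is deduced from Thurston's compactness theorem for the space of hyperbolic structures \cite{thurstonI} by way of tameness, the Covering Theorem, and an analysis of geometric limits.
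The second is the Filling Theorem, which says that skinning maps converge uniformly under long Dehn fillings, and which rests on the deformation theory of cone manifolds \cite{HK,BB}.
An induction on cusps then gives the upper bound.
For the lower bound one also needs the theorem of D.~Dumas and Kent \cite{DK} that skinning maps are not constant.

Neither stage appears here.
We obtain $A$ and $\epsilon$ from a length--area inequality on the sphere at infinity, and the Bounded Image Theorem for $M$ comes out as a corollary.
We obtain $B$ from the Dumas--Kent theorem, as Kent does, but pointwise convergence of skinning maps is enough for this and follows from the continuity of solutions to the Beltrami equation.
Our $B$ is not explicit, and we neither use nor reprove the Filling Theorem.

\bigskip
\noindent
Here is the idea.
Up to a set of area zero, a skinning surface $Y$ is tiled by disks, called spots, which come from the components of the domain of discontinuity.
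At the totally geodesic structure the skinning surface is a mirror image $Z$ of a component of $\partial M$, and the spots are round.
Say that the spot $D$ has diameter $a_D$ in $Z$ and diameter $b_D$ in $Y$.
A random curve in $Y$ meets $D$ with probability about $b_D$, and the meeting contributes at most $a_D$ to the length of its homotopy class in $Z$.
So we should try to bound
\[
\sum_D a_D \, b_D .
\]

The $a_D$ do not depend on the deformation, and a spectral gap makes them $p$--summable for some $p<2$ (Section \ref{summing}).
The $b_D$ do depend on it.
However, each spot has its own surface group, and if too many spots crowded around one point at one scale, these groups would violate J\o rgensen's inequality (Section \ref{crowding}).
So, whatever the deformation, there are only about $r^{-2}$ spots of size $r$.
H\"older's inequality now bounds the sum (Section \ref{crossing}), and S.~Kerckhoff's formula turns this into a bound on Teichm\"uller distance.

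\bigskip
\noindent
Versions of the Bounded Image Theorem for manifolds with cylinders are due to J.~Brock, K.~Bromberg, R.~Canary, and Minsky \cite{BBCM} and to C.~Lecuire and K.~Ohshika \cite{LO}.
Minsky has conjectured that $A$ need only depend on the topology of $\partial M$, a question we do not settle.
Kent and Minsky \cite{KM} bound the diameter when $\partial M$ is thick and has a deep collar, and Bromberg, Kent, and Minsky \cite{BKM} bound it along thick Teichm\"uller rays.
The work closest in spirit to ours is that of Y.~Luo and Y.~Zhang \cite{LZ}, who prove the conjecture for reflection groups by comparing extremal lengths on the skinning surface with discrete ones on a disk pattern.

\bigskip
\noindent \textbf{Debts.}
The spotted picture of the skinning surface is the one used by C.~McMullen \cite{mcmullen}.
Charging a curve for the disks it meets is O.~Schramm's transboundary length \cite{schramm}, which M.~Bonk and S.~Merenkov \cite{BM} adapted to carpets.
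Playing two exponents against each other in a length--area argument is familiar from P.~Pansu's conformal dimension \cite{pansu}.
Section \ref{crowding} is an elementary relative of Thurston's uniform injectivity theorem \cite{thurstonI}.
Section \ref{summing} uses A.~Basmajian's disks \cite{basmajian} and the classical link between Poincar\'e series and the Laplacian \cite{sullivan}.
The limit taken in Section \ref{lowersection} is a version of the J\o rgensen--Thurston argument \cite{notes}.

\section{The terrain}

Throughout, $M$ is as above and $\vol(M) \leq V$.
The letter $C$ denotes a positive universal constant that may change from one appearance to the next.
We will see that $V \geq \pi$, so any universal constant can be absorbed into $V^C$.

\subsection{Teichm\"uller spaces}

Lengths and areas on a hyperbolic Riemann surface $W$ refer to its metric $\dee s$ of curvature $-1$.
We write $\ell_W(\gamma)$ and $\Ext_W(\gamma)$ for the geodesic and extremal lengths of a homotopy class $\gamma$.
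The Teichm\"uller distance is half the logarithm of the least dilatation, and for a disconnected surface it is the maximum over the components.
A set of surfaces is \textbf{$\epsilon$--thick} if all of their injectivity radii are at least $\epsilon$.

\begin{theorem}[Wolpert \cite{wolpert}, Kerckhoff \cite{kerckhoff}]\label{WK}
Let $Y$ and $Z$ be marked closed hyperbolic surfaces at Teichm\"uller distance $t$.
Then $\ell_Y(\gamma) \geq e^{-2t} \ell_Z(\gamma)$ for all $\gamma$, and
\[
e^{2t} = \sup_\gamma \frac{\Ext_Z(\gamma)}{\Ext_Y(\gamma)},
\]
where $\gamma$ runs over the essential simple closed curves. \qed
\end{theorem}

\begin{theorem}[Jenkins--Strebel \cite{strebel}]\label{JS}
Let $\gamma$ be an essential simple closed curve on a closed hyperbolic surface $W$.
There is a holomorphic quadratic differential $q$ such that, in the metric $|q|^{1/2}$, the complement of a finite graph in $W$ is a Euclidean cylinder with core $\gamma$, area one, and circumference $\Ext_W(\gamma)^{1/2}$.
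No curve homotopic to $\gamma$ is shorter in this metric than the circumference. \qed
\end{theorem}

Write $|q|^{1/2} = u \, \dee s$, so that $\int_W u^2 = 1$.
If $W$ has injectivity radius at least $\epsilon$, where $\epsilon \leq 1$, then
\begin{equation}\label{sup}
u \leq 1/\epsilon .
\end{equation}
Indeed, lift $q$ to the unit disk with a given point at the origin, where $|q(0)| = 4u(0)^2$.
The disk $|z| < \tanh(\epsilon/2)$ embeds in $W$, so the mean value inequality gives $4\pi u(0)^2 \tanh^2(\epsilon/2) \leq 1$.

\subsection{Kleinian groups}

\begin{theorem}[J\o rgensen \cite{jorgensen}]\label{jorg}
If $g$ and $h$ in $\SL_2\C$ generate a nonelementary discrete group, then
$|\tr^2 g - 4| + |\tr [g,h] - 2| \geq 1$. \qed
\end{theorem}

\begin{theorem}[Thurston, see \cite{EM}]\label{dome}
Let $G$ be a quasifuchsian closed surface group, and let $K \subset \HH^3$ be the convex hull of the closure of one component of its domain of discontinuity.
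With its path metric, $\partial K / G$ is a closed hyperbolic surface with fundamental group $G$. \qed
\end{theorem}

\begin{theorem}[Burger--Canary \cite{BC}]\label{gap}
There is a universal $\kappa > 0$ such that, on any geometrically finite hyperbolic $3$--manifold of infinite volume, the bottom of the $L^2$--spectrum of the Laplacian is at least $\kappa/v^2$, where $v$ is the volume of the $1$--neighborhood of the convex core. \qed
\end{theorem}

\begin{theorem}[Miyamoto \cite{miyamoto}]\label{miyamoto}
We have $\area(\partial M) \leq 4 \vol(M)$. \qed
\end{theorem}

\noindent
The sharp constant is about $3.43$.
Since $\area(\partial M) \geq 4\pi$, we have $V \geq \pi$.

\subsection{Skinning}

Realize $M$ as the convex core of $\HH^3/\Gamma$.
The domain of discontinuity $\Omega$ of $\Gamma$ is a union of round disks $D$, and the limit set $\Lambda$ has area zero \cite{ahlfors}.
Each $D$ is the ideal boundary of an open half-space bounded by a plane $P_D$, and the universal cover $\widetilde M$ is what remains of $\HH^3$ when these half-spaces are removed.
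As $\partial M$ is compact, the closed disks $\overline D$ are pairwise disjoint.

The stabilizer $\Gamma_D$ of $D$ is a Fuchsian closed surface group, and each of its nontrivial elements has both fixed points on $\partial D$.
So \textit{nontrivial elements of $\Gamma_D$ and $\Gamma_{D'}$ generate a nonelementary group whenever $D \neq D'$.}

Fix a component of $\partial M$ and a disk $D_0$ covering it.
Put
\[
H = \Gamma_{D_0}, \qquad E = \widehat \C - \overline{D_0}, \qquad Z = E/H ,
\]
so that $Z$ is the mirror image of the chosen component.
The disks $D \neq D_0$ are the \textbf{spots}.
They have compact closure in $E$, they cover $E - \Lambda$, and $H$ permutes them freely.
We let $a_D$ be the diameter of $D$ in the hyperbolic metric of $E$.

A point $X$ of $\T(\partial M)$ is represented by a $\Gamma$--invariant Beltrami differential on $\Omega$.
Solving the Beltrami equation gives a quasiconformal homeomorphism $f$ of $\widehat \C$ for which $f \Gamma f^{-1}$ is Kleinian.
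The coordinate of $\sigma_M(X)$ at our component is
\[
Y = f(E) \big/ f H f^{-1},
\]
marked by the homeomorphism $Z \to Y$ that $f$ induces.
Both $Y$ and $Z$ have area at most $4V$.
We keep this notation through Section \ref{uppersection}.

The next theorem is used only for the lower bound.
Its statement in \cite{DK} allows cusps and disconnected boundary.

\begin{theorem}[Dumas--Kent, Theorem 2 of \cite{DK}]\label{nonconstant}
The map $\sigma_M$ is not constant. \qed
\end{theorem}

\section{Summing}\label{summing}

We begin with the round spots, where no deformation is involved.
Let $d_D$ be the distance from $P_{D_0}$ to $P_D$.

\begin{lemma}\label{basic}
The injectivity radius of $\partial M$ is at least $V^{-C}$, and every spot satisfies
\[
e^{2 d_D} \geq 1 + \pi/V \qquad \text{and} \qquad a_D \leq 4 \sqrt V \, e^{-d_D}.
\]
\end{lemma}
\begin{proof}
Let $\ell$ be the length of a shortest closed geodesic in $\partial M$, and suppose that $\ell$ is less than the Margulis constant $\epsilon_3$.
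In the double of $M$, this geodesic is simple and its holonomy is a pure translation, which moves a point at distance $R$ from its axis by at most $\ell \cosh R$.
So the open tube of radius $R$ embeds in the double when $\ell \cosh R = \epsilon_3$.
Its volume is $\pi \ell \sinh^2 R = \pi(\epsilon_3^2/\ell - \ell)$, and this is at most $2V$.
The first claim follows.

Normalize so that $E$ is the unit disk and $D$ is the disk $|z| < e^{-d_D}$.
The hyperbolic area of $D$ in $E$ is then $4\pi/(e^{2d_D} - 1)$.
Since $D$ embeds in $Z$, this is at most $4V$, which is the second claim.
The area is also at least $\pi a_D^2/4$, and so
\[
a_D^2 \leq \frac{16}{e^{2d_D} - 1} \leq 16 \, (1 + V/\pi) \, e^{-2d_D} \leq 16 V e^{-2d_D}. \qedhere
\]
\end{proof}

Comparing areas shows that the $a_D$ are square summable modulo $H$.
We need slightly more.

\begin{proposition}\label{sum}
There is a $p$ with $3/2 \leq p \leq 2 - V^{-C}$ such that
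\[
\sum_{D \bmod H} a_D^{\,p} \leq V^C .
\]
\end{proposition}
\begin{proof}
Let $U$ be the set of points of $\HH^3/\Gamma$ that lie outside $M$ and within distance one of it.
Then $\vol(U) \leq C \area(\partial M) \leq CV$.
By Theorem \ref{gap}, the spectrum of the positive Laplacian $\Delta$ on $\HH^3/\Gamma$ is bounded below by a number $\lambda = V^{-C} \leq 1$.
Put $p = 2 - \lambda/4$.
As $p(2-p) \leq \lambda/2$, the resolvent $\mathcal R = \big(\Delta - p(2-p)\big)^{-1}$ has norm at most $2/\lambda$.
Its kernel is the sum over $\Gamma$ of the resolvent kernel of $\HH^3$, which at two points a distance $t$ apart equals
\[
\frac{e^{(1-p)t}}{4\pi \sinh t} \ \geq \ \frac{e^{-pt}}{2\pi}.
\]

The preimage of $U$ in $\HH^3$ is a disjoint union of slabs $U_D$ of thickness one, with $U_D$ resting on $P_D$.
Discarding positive terms and unfolding, we find that
\[
\frac{2 \vol(U)}{\lambda} \ \geq \ \langle \mathcal R \mathbf 1_U, \mathbf 1_U \rangle
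\ \geq \ \frac{1}{2\pi} \sum_{D \bmod H} \int_{U_{D_0}} \int_{U_D} e^{-p \, \dee(x,y)} \, \dee y \, \dee x ,
\]
the sum being over spots.
The slabs $U_{D_0}$ and $U_D$ contain balls of diameter one touching the two ends of the common perpendicular of $P_{D_0}$ and $P_D$.
Points of these balls are at most $d_D + 2$ apart, so the double integral is at least $e^{-p d_D}/C$.
Hence $\sum e^{-p d_D} \leq V^C$, and Lemma \ref{basic} finishes the proof.
\end{proof}

\section{Crowding}\label{crowding}

However violent the deformation, only a few spots are visible from a given point at a given scale.
In this section and the next, we write $D^f = f(\overline D)$, and distances in $f(E)$ are measured in its hyperbolic metric.

\begin{proposition}\label{crowd}
There is an $N \leq V^C$ such that, for each $z$ in $f(E)$ and each positive $r \leq 1/16$, at most $N$ spots $D$ satisfy
\begin{equation}\label{visible}
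\diam D^f \geq r \qquad \text{and} \qquad r \leq \dee(z, D^f) \leq 2r .
\end{equation}
\end{proposition}
\begin{proof}
Apply a M\"obius transformation so that $z = 0$, the point $\infty$ is not in $f(E)$, and the Euclidean distance from $0$ to $\partial f(E)$ is one.
By the Schwarz lemma and Koebe's $1/4$--theorem, the density of the hyperbolic metric lies between $1/3$ and $4$ on the disk $|w| \leq 1/2$.
In particular, this disk contains the hyperbolic ball of radius $1/6$ about $0$.

Let $D$ satisfy \eqref{visible}.
Being connected, $D^f$ contains points $w_1$ and $w_2$ with $\dee(0,w_1) \leq 2r$ and $\dee(w_1,w_2) = r/2$, and both lie in that ball.
So $|w_i| \leq 8r$ and $|w_1 - w_2| \geq r/8$, while $D^f$ misses the disk $|w| < r/4$.
Now rescale by $4/r$.
In the new coordinate, which does not depend on $D$, the set $D^f$ misses the open unit disk, and
\[
|w_i| \leq 32, \qquad |w_1 - w_2| \geq 1/2 .
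\]

Let $o = (0,0,1)$ in the upper half-space, and let $K$ be the convex hull of $D^f$.
Since $K$ does not enter the open half-ball over the unit disk, $o$ is not interior to $K$.
But $K$ contains the geodesic from $w_1$ to $w_2$, which passes within a universal distance of $o$.
So some point $x$ of $\partial K$ lies within a universal distance of $o$.
By Theorem \ref{dome}, the quotient of $\partial K$ by $f \Gamma_D f^{-1}$ is a hyperbolic surface of area at most $4V$, and so it contains an essential loop of length at most $C \log V$ through the image of $x$.
This gives a nontrivial element $h_D$ of $f \Gamma_D f^{-1}$ that moves $o$ by at most $C \log V$.
Lifting $h_D$ to $\SL_2\C \subset \C^4$, we have
\[
\| h_D \|^2 = 2 \cosh \dee(o, h_D \, o) \leq V^C .
\]

If $D$ and $D'$ are distinct spots satisfying \eqref{visible}, then $h_D$ and $h_{D'}$ generate a nonelementary discrete group, and Theorem \ref{jorg} gives
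\[
\big| \tr^2 (h_D^{-1} h_{D'}) - 4 \big| + \big| \tr [h_D^{-1} h_{D'}, h_D] - 2 \big| \geq 1 .
\]
The two expressions inside the absolute values are fixed polynomials in the matrix entries, and they vanish when the two matrices agree.
So $\| h_D - h_{D'} \| \geq V^{-C}$.
A ball of radius $V^C$ in $\C^4$ holds at most $V^C$ points so separated.
\end{proof}

\section{Crossing}\label{crossing}

We now spread the cost $a_D$ of meeting a spot over a shell around its image.
The result is a metric on $Y$ that dominates lengths in $Z$.

\begin{proposition}\label{cross}
There is a Borel function $\rho \co Y \to [0,\infty]$ with $\| \rho \|_{L^{3/2}(Y)} \leq V^C$ and the following property.
If a Euclidean cylinder is conformally embedded in $Y$ with essential core $\gamma$, then almost every circle $c$ parallel to the core satisfies
\[
\int_c \rho \, \dee s \ \geq \ \ell_Z(\gamma).
\]
\end{proposition}
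\begin{proof}
Let $r_k = 2^{-k}/16$ for $k \geq 0$.
The \textbf{level} of a spot $D$ is the least $k$ with $\diam D^f \geq r_k$, and its \textbf{shell} is
\[
S_D = \{ z \in f(E) \ | \ r_k \leq \dee(z, D^f) \leq 2 r_k \}
\]
for this $k$.
Define
\[
\rho_k = \frac{1}{r_k} \sum_{D \text{ of level } k} a_D \, \mathbf 1_{S_D}
\qquad \text{and} \qquad
\rho = \sum_{k \geq 0} \rho_k .
\]
These functions are invariant under $fHf^{-1}$, and so descend to $Y$.

\medskip \noindent
\textit{The norm.}
By Proposition \ref{crowd}, at most $N$ terms of $\rho_k$ are nonzero at any point.
With Lemma \ref{basic}, this gives $\rho_0 \leq V^C$.
If $D$ has level $k \geq 1$, then $\diam D^f < 2r_k$, so $S_D$ lies in a ball of radius $4r_k$ and has area at most $C r_k^2$.
Taking $p$ from Proposition \ref{sum}, H\"older's inequality for sums of $N$ terms gives
\[
\int_Y \rho_k^{\,p} \ \leq \ \frac{N^{p-1}}{r_k^{\,p}} \sum_{\substack{D \bmod H \\ \text{of level } k}} a_D^{\,p} \area(S_D) \ \leq \ V^C r_k^{\,2-p}.
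\]
Summing a geometric series, we have $\| \rho \|_p \leq V^C/(2-p) \leq V^C$.
Since $p \geq 3/2$ and $\area(Y) \leq 4V$, the bound on $\| \rho \|_{3/2}$ follows.

\medskip \noindent
\textit{The length.}
Quasiconformal maps preserve sets of area zero and are absolutely continuous on almost every line \cite{LV}.
So almost every $c$ has a lift $\widetilde c \subset f(E)$ on which $f^{-1}$ is locally absolutely continuous and which meets $f(\Lambda)$ in a set of length zero.
For such a $c$, the curve $f^{-1}(\widetilde c)$ meets $\Lambda$ in a set of length zero.
Regard $\gamma$ as the element of $H$ that generates the stabilizer of this curve, and let $\mathcal D$ be the set of spots that the curve meets.

Orthogonal projection from $E$ to the axis of $\gamma$ is $1$--Lipschitz, and it carries the connected $\gamma$--invariant set $f^{-1}(\widetilde c)$ onto the whole axis.
So the projections of the spots in $\mathcal D$ cover almost all of the axis, and
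\[
\ell_Z(\gamma) \leq \sum_{D \in \mathcal D / \langle \gamma \rangle} a_D .
\]
On the other hand, let $D \in \mathcal D$ have level $k$.
The curve $\widetilde c$ meets the compact set $D^f$ and is unbounded in $f(E)$, so it must cross the shell $S_D$, and $\widetilde c \cap S_D$ has length at least $r_k$.
Unfolding the integral, we see that each orbit in $\mathcal D / \langle \gamma \rangle$ contributes at least $a_D$ to $\int_c \rho \, \dee s$.
\end{proof}

\section{Volume estimate}\label{volume}

The Volume Estimate and the Logarithmic Estimate follow from the two theorems of this section.

\subsection{From above}\label{uppersection}

\begin{theorem}\label{upper}
The image of $\sigma_M$ is $V^{-C}$--thick, and $\diam(\sigma_M) \leq C \log V$.
\end{theorem}
\begin{proof}
Let $t$ be the Teichm\"uller distance from $Y$ to $Z$.
By Lemma \ref{basic}, the injectivity radius of $Z$ is at least some $\epsilon = V^{-C} \leq 1$, and by Theorem \ref{WK}, that of $Y$ is at least $\epsilon e^{-2t}$.
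Let $\gamma$ be an essential simple closed curve.

Apply Theorem \ref{JS} to $Z$ and measure the hyperbolic geodesic in the flat metric.
By \eqref{sup},
\[
\Ext_Z(\gamma)^{1/2} \leq \ell_Z(\gamma)/\epsilon .
\]
Now apply it to $Y$, obtaining a cylinder of height $\Ext_Y(\gamma)^{-1/2}$ with flat metric $u \, \dee s$.
Integrating the inequality of Proposition \ref{cross} over this height, we have
\[
\frac{\ell_Z(\gamma)}{\Ext_Y(\gamma)^{1/2}} \ \leq \ \int_Y \rho \, u \ \leq \ \| \rho \|_{3/2} \, \| u \|_3 \ \leq \ V^C \big( e^{2t}/\epsilon \big)^{1/3},
\]
since $\int_Y u^3 \leq \sup u \leq e^{2t}/\epsilon$ by \eqref{sup}.
Combine the two displays and take the supremum over $\gamma$.
Theorem \ref{WK} gives
\[
e^t \leq V^C e^{2t/3},
\]
and so $t \leq C \log V$.
In turn, $\epsilon e^{-2t} \geq V^{-C}$.

The point $X$ and the component of $\partial M$ were arbitrary.
So the image of $\sigma_M$ is $V^{-C}$--thick and lies within $C \log V$ of the mirror image of $\partial M$.
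\end{proof}

\subsection{From below}\label{lowersection}

We use D.~Mumford's compactness theorem \cite{mumford} in the following form.
Let $G_n$ be Fuchsian closed surface groups acting on planes $P_n \to P$ in $\HH^3$, whose quotients have area bounded above and injectivity radius bounded below.
After passing to a subsequence, the $G_n$ converge in the Chabauty topology to a closed surface group $G$ acting on $P$.
Moreover, there are isomorphisms $j_n \co G \to G_n$, induced by orientation preserving homeomorphisms, with $j_n(h) \to h$ for each $h$.

\begin{theorem}\label{lower}
For each $V$ there is a $B > 0$ such that $\diam(\sigma_M) \geq B$ whenever $\vol(M) \leq V$.
\end{theorem}
\begin{proof}
Suppose that $\vol(M_n) \leq V$ and $\diam(\sigma_{M_n}) \to 0$.
We construct a manifold $M$ whose skinning map is constant, contradicting Theorem \ref{nonconstant}.

\medskip \noindent
\textit{The limit.}
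Let $\Gamma_n$ be the group of $M_n$, conjugated so that a fixed point $o$ lies on $\partial \widetilde M_n$.
By Lemma \ref{basic}, the half-spaces complementary to $\widetilde M_n$ are at least some $\delta = \delta(V) > 0$ apart.
As they are disjoint, only boundedly many of them meet any given ball.
Passing to a diagonal subsequence, we arrange that they converge to a locally finite family of half-spaces, again $\delta$ apart, with complement $\widetilde M$.
Let $\Omega$ be the union of the disks at infinity of the limiting half-spaces.
By Theorem \ref{miyamoto} and Lemma \ref{basic}, we may also arrange that Mumford's conclusion holds at each boundary plane of $\widetilde M$, and that the $\Gamma_n$ converge in the Chabauty topology to a closed subgroup $\Gamma$ of $\PSL_2\C$.

The stabilizers of the planes through $o$ provide two sequences in $\Gamma_n$ converging to loxodromic elements with no common fixed point.
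By Theorem \ref{jorg}, a sequence of nontrivial elements of $\Gamma_n$ tending to the identity would eventually share its fixed points with both, which is impossible.
So some neighborhood of the identity meets every $\Gamma_n$ trivially, and it follows that $\Gamma$ is discrete and torsion free.
It preserves $\widetilde M$.
Since the planes are $\delta$ apart, the stabilizer in $\Gamma$ of a boundary plane is the limit of the stabilizers of its approximates.
So $M = \widetilde M/\Gamma$ is a complete hyperbolic manifold bounded by closed totally geodesic surfaces.

Observe that
\begin{itemize}
\item[($*$)] a compact subset $K$ of $\HH^3$ or of $\Omega$ that is disjoint from its nontrivial $\Gamma$--translates is disjoint from its nontrivial $\Gamma_n$--translates for all large $n$.
\end{itemize}
Otherwise there are, along a subsequence, nontrivial $g_n$ in $\Gamma_n$ for which $g_n K$ meets $K$.
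These are bounded in $\PSL_2\C$: when $K \subset \Omega$, this is because the nearest point projections of $K$ to $\widetilde M_n$ stay in a bounded set.
So they accumulate at a nontrivial $g$ in $\Gamma$ for which $gK$ meets $K$, a contradiction.

Applying ($*$) to compact subsets of an open fundamental domain in the interior of $\widetilde M$ shows that $\vol(M) \leq V$.
The components of $\partial M$ have disjoint collars of depth $\delta/2$, so there are only finitely many.
Thus $M$ satisfies our standing hypotheses, and $\Omega$ is the domain of discontinuity of $\Gamma$.

\medskip \noindent
\textit{Its skinning map.}
Let $X$ be a point of $\T(\partial M)$, represented by a $\Gamma$--invariant Beltrami differential $\mu$ that is continuous on $\Omega$.
Let $F \subset \Omega$ be the union of open fundamental polygons, one for each component of $\partial M$.
By ($*$), there are compact sets $K_n \subset F$, eventually containing any given compact subset of $F$, such that $K_n$ lies in the domain of discontinuity of $\Gamma_n$ and is disjoint from its nontrivial $\Gamma_n$--translates.
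Let $\mu_n$ be the $\Gamma_n$--invariant Beltrami differential that equals $\mu$ on $K_n$ and vanishes off $\Gamma_n K_n$.
Then $\| \mu_n \|_\infty \leq \| \mu \|_\infty < 1$.

Almost every $z$ in $\widehat \C$ lies in $gF$ for some $g = \lim g_n$ in $\Gamma$.
For such a $z$, the point $g_n^{-1}(z)$ eventually lies in $K_n$, and the continuity of $\mu$ gives $\mu_n(z) \to \mu(z)$.
Under bounded convergence almost everywhere, the normalized solutions $f_n$ of the Beltrami equation converge uniformly to the solution $f$ for $\mu$, see \cite{AB}.

Fix a disk $D_0$ of $\Omega$ with stabilizer $H$, and let $j_n$ be Mumford's isomorphisms from $H$ to the stabilizers of the approximating disks.
The quasifuchsian representations $h \mapsto f_n \, j_n(h) f_n^{-1}$ converge to $h \mapsto f h f^{-1}$.
Simultaneous uniformization \cite{bers} is a homeomorphism for the algebraic topology, so their skinning surfaces $Y_n$ converge to the skinning surface $Y$ of $M$ at $X$.
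In the same way, the undeformed skinning surfaces $Z_n$ converge to $Z$.
But the distance from $Y_n$ to $Z_n$ is at most $\diam(\sigma_{M_n})$, and so $Y = Z$.
As $X$ and $D_0$ were arbitrary, $\sigma_M$ is constant.
\end{proof}

\end{document}
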